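# Murnaghan's basis of spherical characters, from admissibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murnaghan gave a basis, with integral formulas, for the spherical characters of a compactly induced supercuspidal representation. The difficult part of this theorem is that only finitely many double cosets contribute to Mackey's formula. The known proofs of that fact use the relative Cartan decomposition and asymptotics of invariant forms, or the fine structure of Yu's construction. We deduce it in one page from admissibility and the matrix exponential, in every residual characteristic. The rest of the theorem is linear algebra.

## 1. The theorem

Let $F$ be a finite extension of $\mathbb Q_p$; we allow $p=2$. Let $\mathbf G$ be a connected reductive $F$-group with an $F$-involution $\theta$, and let $\mathbf H$ be an $F$-subgroup with $(\mathbf G^\theta)^\circ\subset\mathbf H\subset\mathbf G^\theta$. Write $G,H$ for the groups of $F$-points, $\mathfrak g,\mathfrak h$ for their Lie algebras, and $Z$ for the centre of $G$. Then $\bar H=H/(H\cap Z)$ is a closed unimodular subgroup of $G/Z$. Put $\tau(g)=g\,\theta(g)^{-1}$, so that
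$$\theta(\tau(g))=\tau(g)^{-1},\qquad \tau(xg)=x\,\tau(g)\,\theta(x)^{-1},\qquad \tau(g')=\tau(g)\iff g'\in gG^\theta .$$

Let $(\pi,V)$ be an irreducible supercuspidal representation with contragredient $(\tilde\pi,\tilde V)$, formal degree $d(\pi)$ and central character $\chi$. We assume that $\chi$ is trivial on $H\cap Z$, since otherwise there are no nonzero $H$-invariant forms.

For $\lambda\in V^*$, $\mu\in\tilde V^*$ and $f\in C_c^\infty(G)$, define $\pi(f)\mu\in V$ by $\langle\tilde v,\pi(f)\mu\rangle=\mu(\tilde v\circ\pi(f))$, and put
$$\Phi_{\lambda,\mu}(f)=\lambda(\pi(f)\mu).$$
The *spherical characters* of $\pi$ are the $H$-biinvariant linear combinations of these distributions. Vectors $\tilde v\in\tilde V$ and $v\in V$ give $H$-invariant forms
$$\lambda_{\tilde v}(u)=\int_{\bar H}\langle\tilde v,\pi(h)u\rangle\,dh,\qquad \mu_v(\tilde u)=\int_{\bar H}\langle\tilde u,\pi(h)v\rangle\,dh .$$

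**The induced case.** Suppose $\pi=\operatorname{c-Ind}_J^G\kappa$, where $J\supset Z$ is open, $J/Z$ is compact, and $(\kappa,W)$ is irreducible and smooth, hence finite-dimensional. Let $\dot\kappa$ be $\kappa$ extended by zero to $G$. Put
$$J_g=J\cap gHg^{-1},\qquad S=\{g\in G: W^{J_g}\neq0\}.$$
A subgroup of finite index in $J$ acts by scalars. So $\kappa|_{J_g}$ is semisimple and $\dim W^{J_g}=\dim\tilde W^{J_g}$.

Let $(g_i)_{i\in I}$ represent $J\backslash S/H$. For each $i$ choose any bases $(w_{i,m})_m$ of $W^{J_{g_i}}$ and $(\tilde w_{i,m})_m$ of $\tilde W^{J_{g_i}}$. For $\alpha=(i,m)$ and $\beta=(\ell,n)$ define the matrix coefficient
$$\varphi_{\alpha\beta}(x)=\langle\tilde w_\alpha,\dot\kappa(g_ixg_\ell^{-1})w_\beta\rangle .$$

**Theorem 1** (Murnaghan [Mu, Theorems 6.1(1)–(3) and 8.5]).

(a) *Let $\varphi(x)=\langle\tilde v,\pi(x)v\rangle$, where $\pi$ need not be induced. Then*
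$$D_\varphi(f)=\int_{\bar H\times\bar H}\Big(\int_G f(g)\,\varphi(h_1gh_2)\,dg\Big)\,dh_1\,dh_2$$
*converges and equals $\Phi_{\lambda_{\tilde v},\mu_v}(f)$. This spherical character is nonzero if and only if $\lambda_{\tilde v}$ and $\mu_v$ are both nonzero. If $\int_Zf(gz)\chi(z)\,dz=\langle\tilde v_1,\pi(g^{-1})v_1\rangle$ for all $g$, then $D_\varphi(f)=d(\pi)^{-1}\lambda_{\tilde v}(v_1)\mu_v(\tilde v_1)$.*

(b) *If $\pi=\operatorname{c-Ind}_J^G\kappa$, the distributions $D_{\varphi_{\alpha\beta}}$ form a basis of the space of spherical characters of $\pi$. This space has dimension $(\dim\operatorname{Hom}_H(\pi,1))^2$.*

The difficulty lies in the following statement.

**Proposition 2.** *The set $I=J\backslash S/H$ is finite.*

### Previous proofs

Murnaghan proves independence in (b) by evaluating on explicit test functions, using Schur orthogonality. For spanning she quotes a lemma of Hakim and Mao [HMa], which writes $\operatorname{Hom}_H(\pi,1)$ as the direct *sum* of the spaces $\tilde W^{J_{g_i}}$.

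Mackey theory by itself gives the direct *product*, so this form of the lemma contains Proposition 2. In fact (b) would be false if $I$ were infinite (see the remark in §3). Every complete proof must therefore establish the proposition. The routes to it that I know are these.

* Hakim and Murnaghan [HM, Theorem 5.26] obtain it for Yu's tame representations by a detailed analysis of the inducing data. They assume $p$ odd, $H=G^\theta$, and further hypotheses.
* It follows from the theorem of Kato and Takano [KT, Proposition 8.1] that distinguished supercuspidal representations are relatively cuspidal. They assume $p$ odd and $H=G^\theta$.
* In general it follows from Delorme's finite multiplicity theorem [De, Theorem 4.5].

The last two results apply to more representations than we need. Both rest on a theory of constant terms along $\theta$-split parabolic subgroups, and on the relative Cartan decomposition of Benoist–Oh [BO] and Delorme–Sécherre [DS]. Zhang [Zh, Theorem 1.5] uses both results to show that every invariant form on a unitary supercuspidal representation is some $\lambda_{\tilde v}$.

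### What is new

The new contribution is the proof of Proposition 2. We find one compact open subgroup $K$ such that
$$W^{J\cap gHg^{-1}}\subset W^{J\cap\tau(g)K\tau(g)^{-1}}\qquad\text{for all }g\in G. \tag{1}$$
The left side is a term in Mackey's formula for $H$-invariant forms. The right side is a term in Mackey's formula for $V^K$, which is finite-dimensional. So finite multiplicity follows directly from admissibility.

The resulting proof of Theorem 1, in §§2–3, uses no parabolic subgroups, roots, Jacquet modules, buildings or Cartan decomposition. It quotes no result on distinguished representations.

Section 3 is standard formalism, arranged so that the convergence argument and the test functions of [Mu] become unnecessary. Section 4 is not needed for Theorem 1. It proves Murnaghan's pointwise formula and vanishing result by short versions of known arguments.

## 2. Proof of Proposition 2

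**The exponential.** Embed $\mathbf G$ in $\mathrm{GL}_N$ by $\rho\oplus(\rho\circ\theta)$, with $\rho$ faithful. Then $\theta$ is conjugation by a matrix. Let $\mathcal D\subset M_N(F)$ be the open and closed set of matrices whose eigenvalues all have absolute value at most $|p|^2$. We recall two standard facts.

* The map $\exp:\mathcal D\to1+\mathcal D$ is a homeomorphism commuting with conjugation. Indeed, by Cayley–Hamilton the powers of $p^{-2}X$ are bounded, locally uniformly in $X\in\mathcal D$. So the mutually inverse series $\exp$ and $\log$ converge locally uniformly.
* If $\mathbf L\subset\mathrm{GL}_N$ is an $F$-subgroup and $X\in\mathcal D\cap\operatorname{Lie}\mathbf L$, then $\exp X\in\mathbf L(F)$. Indeed, let $Q$ be a polynomial vanishing on $\mathbf L$. The power series $a\mapsto Q(\exp aX)$ converges for $|a|\le1$ and vanishes near $0$, so it is zero.

**Choice of $K$.** The set
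$$C=\{X\in\mathfrak g\cap\mathcal D:\ \exp X\in J\}$$
is open and closed in $\mathfrak g$. It is also compact. To see this, write $\exp X=cz$ with $c$ in a fixed compact set and $z\in Z$. The eigenvalues of $\exp X$ are units, so those of $z$ are bounded. Since $Z$ is diagonalizable over $\bar F$, the matrices $z$ are bounded, and so is the closed set $\exp C$.

The function $X\mapsto\kappa(\exp X)$ is locally constant on the compact open set $C$. Hence there is a lattice $\mathfrak u\subset\mathfrak g$ such that
$$C+\mathfrak u=C,\qquad \kappa(\exp(X+Y))=\kappa(\exp X)\quad(X\in C,\ Y\in\mathfrak u). \tag{2}$$
In particular $\mathfrak u\subset C$. Let $K$ be a $\theta$-stable compact open subgroup of $G$ contained in the neighbourhood $\exp(2\mathfrak u)$ of $1$.

Given $g\in G$, we write $\sigma$ for the involution
$$\sigma(x)=g\,\theta(g^{-1}xg)\,g^{-1}=\tau(g)\,\theta(x)\,\tau(g)^{-1}.$$
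It is conjugation by a matrix, so it preserves $\mathcal D$ and commutes with $\exp$. Its fixed space in $\mathfrak g$ is the Lie algebra of $gHg^{-1}$. Also $\sigma(K)=\tau(g)K\tau(g)^{-1}$.

**Step 1: the inclusion (1) holds.** Let $x\in J\cap\sigma(K)$. Then $x=\exp(\sigma Y)$ for some $Y\in\mathfrak u$, and $\sigma Y\in C$. The element $\sigma Y+Y$ lies in $C$ and is fixed by $\sigma$. Therefore
$$h=\exp(\sigma Y+Y)\in J\cap gHg^{-1},$$
and $\kappa(h)=\kappa(x)$ by (2). So every vector fixed by $J\cap gHg^{-1}$ is fixed by $x$.

**Step 2: $\tau(S)$ is bounded modulo $Z$.** Let $g\in S$ and $0\ne w\in W^{J_g}$. By (1), the formula
$$j\,\tau(g)\,k\longmapsto\kappa(j)w\qquad(j\in J,\ k\in K)$$
gives a well-defined nonzero element of $V^K$ supported on $J\tau(g)K$. Nonzero functions with disjoint supports are linearly independent. So $\tau(S)$ meets at most $\dim V^K<\infty$ double cosets in $J\backslash G/K$.

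**Step 3: there is a compact set $B$ such that every $g\in S$ has a central translate $g'$ with $\tau(g')\in B$.** The group $Z$ is the product of a compact group and some $\mathbb Z^d$. So squaring on $Z$ is proper and has cocompact image. By Step 2 we can write $\tau(g)=cz^2$, with $z\in Z$ and $c$ in a fixed compact set. The identity $\theta(\tau(g))\tau(g)=1$ gives
$$(z\,\theta(z))^2=(\theta(c)\,c)^{-1}.$$
Thus $z\theta(z)$ stays in a compact set, and so does $\tau(z^{-1}g)=c\,z\theta(z)$.

**Step 4: if $\tau(g')\in K\tau(g)$, then $g'\in JgG^\theta$.** Write $t=\tau(g')\tau(g)^{-1}=\exp(2Y)$ with $Y\in\mathfrak u$. We have $\sigma(t)=\tau(g)\tau(g')^{-1}=t^{-1}$, so $\sigma Y=-Y$. Hence $r=\exp Y\in J$ satisfies $\sigma(r)=r^{-1}$, and
$$\tau(rg)=r\,\sigma(r)^{-1}\tau(g)=r^2\tau(g)=\tau(g').$$
Thus $g'\in rgG^\theta$.

Finitely many cosets $Ky$ cover $B$. By Steps 3 and 4, $S$ lies in finitely many double cosets $JgG^\theta$. Since $[G^\theta:H]$ is finite, so is $I$. ∎

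The symmetrization $Y+\sigma Y$ is the familiar device behind the openness of $HP$ for a $\theta$-split parabolic subgroup $P$. Here (1) plays the role of the wavefront lemma (cf. [BO]). Step 4 is the usual square-root argument (cf. [HM, Proposition 2.12]). For odd $p$, Dagan [Da] bounds the fibres of the map that $\tau$ induces on double cosets, by cohomological methods.

## 3. Proof of Theorem 1

Identify $v\otimes\tilde v\in V\otimes\tilde V$ with the operator $u\mapsto\langle\tilde v,u\rangle v$. By admissibility, each $\pi(f)$ is a finite sum $\sum_r u_r\otimes\tilde u_r$. The definition of $\Phi_{\lambda,\mu}$ then reads
$$\Phi_{\lambda,\mu}(f)=\sum_r\lambda(u_r)\,\mu(\tilde u_r)=(\lambda\otimes\mu)(\pi(f)). \tag{3}$$

For each compact open subgroup $K'$, the space $V^{K'}$ is zero or a simple finite-dimensional module over the Hecke algebra of $K'$. By Burnside's theorem that algebra maps onto $V^{K'}\otimes\tilde V^{K'}$. So $f\mapsto\pi(f)$ maps $C_c^\infty(G)$ onto $V\otimes\tilde V$.

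By (3), the $G\times G$-equivariant map $\lambda\otimes\mu\mapsto\Phi_{\lambda,\mu}$ is therefore injective on $V^*\otimes\tilde V^*$. Taking $H\times H$-invariants gives
$$(V^*)^H\otimes(\tilde V^*)^H\ \xrightarrow{\ \sim\ }\ \{\text{spherical characters of }\pi\}. \tag{4}$$

**Part (a).** The inner integral in $D_\varphi(f)$ is
$$\langle\tilde v,\pi(h_1)\pi(f)\pi(h_2)v\rangle=\sum_r\langle\tilde v,\pi(h_1)u_r\rangle\,\langle\tilde u_r,\pi(h_2)v\rangle .$$
This has compact support on $\bar H\times\bar H$, and by (3) its integral is $\Phi_{\lambda_{\tilde v},\mu_v}(f)$. The nonvanishing criterion follows from (4). For the special $f$ in the last assertion, Schur orthogonality says that $\pi(f)=d(\pi)^{-1}v_1\otimes\tilde v_1$, and (3) gives the stated value.

**Part (b).** Identify $W$ with the functions in $V$ supported on $J$, and $\tilde w\in\tilde W$ with the smooth form $u\mapsto\langle\tilde w,u(1)\rangle$. Then $\langle\tilde w,\pi(x)w\rangle=\langle\tilde w,\dot\kappa(x)w\rangle$. For $\alpha=(i,m)$ put
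$$v_\alpha=\pi(g_i^{-1})w_\alpha,\qquad\tilde v_\alpha=\tilde\pi(g_i^{-1})\tilde w_\alpha .$$
Thus $\varphi_{\alpha\beta}(x)=\langle\tilde v_\alpha,\pi(x)v_\beta\rangle$. By (a) and (4), it suffices to show that the $\lambda_{\tilde v_\alpha}$ form a basis of $(V^*)^H$ and the $\mu_{v_\beta}$ form a basis of $(\tilde V^*)^H$.

For $\lambda\in(V^*)^H$ define $\lambda^g\in\tilde W$ by $\lambda^g(w)=\lambda(\pi(g^{-1})w)$. Then $\lambda^{jgh}=\tilde\kappa(j)\lambda^g$ for $j\in J$ and $h\in H$. In particular $\lambda^g$ is fixed by $J_g$, so it vanishes unless $g\in S$. The translates of $W$ span $V$, so we obtain an injection
$$(V^*)^H\longrightarrow\prod_{\ell\in I}\tilde W^{J_{g_\ell}},\qquad\lambda\longmapsto(\lambda^{g_\ell})_\ell . \tag{5}$$
For $\lambda=\lambda_{\tilde v_\alpha}$ with $\alpha=(i,m)$ we find
$$\lambda^{g_\ell}(w)=\int_{\bar H}\langle\tilde w_\alpha,\dot\kappa(g_ihg_\ell^{-1})w\rangle\,dh=\delta_{i\ell}\,c_i\,\langle\tilde w_\alpha,w\rangle,$$
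where $c_i>0$ is the volume of the image of $H\cap g_i^{-1}Jg_i$ in $\bar H$.

So the $\lambda_{\tilde v_\alpha}$ map to a basis of the direct sum. By Proposition 2 the direct sum is the whole product, and hence they form a basis of $(V^*)^H$. The translates of $\tilde W$ span the irreducible module $\tilde V$, so the same argument applies to the $\mu_{v_\beta}$. ∎

**Remark.** Each vector of $V$ is supported in finitely many cosets of $J$, so only finitely many $\lambda_{\tilde v_\alpha}$ are nonzero on it. If $I$ were infinite, $\sum_\alpha\lambda_{\tilde v_\alpha}$ would be an invariant form outside their span, and (b) would fail by (4). So Proposition 2 cannot be avoided.

## 4. The companion results

### The pointwise formula

An element $g$ is *$\theta$-regular* if the centralizer of $\tau(g)$ meets the identity component of $\{x\in\mathbf G:\theta(x)=x^{-1}\}$ in a maximal $\theta$-split torus. These elements form an open set $G^{\theta\text{-reg}}$.

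**Theorem 3** ([Mu, Theorem 6.1(4)]). *Let $\varphi$ be as in Theorem 1(a), and let $K_H$ be any compact open subgroup of $H$, with Haar measure of mass one. On $G^{\theta\text{-reg}}$ the distribution $D_\varphi$ is given by the locally constant function*
$$g\longmapsto\int_{\bar H}\int_{K_H}\int_{\bar H}\varphi(h_1gkh_2)\,dh_1\,dk\,dh_2 .$$

Murnaghan deduces this from a theorem of Rader and Rallis [RR]. We instead apply the underlying submersion method of Harish-Chandra [HC2] directly. It needs two standard facts.

* *The ordinary Cartan decomposition.* We have $G=\Omega A^+\Omega$, where $\Omega$ is a compact open set and $A^+$ is a closed chamber in a maximal split torus of a minimal parabolic subgroup $P$. The chamber is chosen so that $a^{-1}ba\to1$ as $b\to1$ in $P$, uniformly in $a\in A^+$.
* *Integration along fibres* [HC1]. A submersion of $F$-analytic manifolds pushes a locally constant, compactly supported density forward to a density of the same kind.

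*Proof.* Put $\lambda=\lambda_{\tilde v}$ and
$$E(g,x)=\int_{K_H}\lambda(\pi(gkx)v)\,dk .$$
Fix a compact open set $\omega\subset G^{\theta\text{-reg}}$. We claim that on $\omega\times G$ the locally constant function $E$ vanishes for $x$ outside a set compact modulo $Z$.

The claim implies the theorem. For $f$ supported in $\omega$, replace $h$ by $kh$ and average over $k\in K_H$ to get
$$D_\varphi(f)=\int_{\bar H}\lambda(\pi(f)\pi(h)v)\,dh=\int_{\bar H}\int_\omega f(g)E(g,h)\,dg\,dh .$$
By the claim the integrals can be exchanged, and $g\mapsto\int_{\bar H}E(g,h)\,dh$ is locally constant.

To prove the claim, we first show that
$$\Psi:\omega\times G\times H\times H\times P\to G^3,\qquad(g,y,h,k,b)\mapsto(g,y,hgkyb)$$
is a submersion. Let $\mathfrak q$ be the $(-1)$-eigenspace of $\theta$ in $\mathfrak g$. Let $\mathfrak p$ and $\mathfrak n$ be the Lie algebras of $P$ and its unipotent radical. After translation, the derivative in $(h,k,b)$ has image $\operatorname{Ad}(g^{-1})\mathfrak h+\mathfrak h+\operatorname{Ad}(ky)\mathfrak p$. The trace form of the embedding in §2 is nondegenerate and $\theta$-invariant on $\mathfrak g$. For this form, the orthogonal complement of the image is
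$$\operatorname{Ad}(g^{-1})\mathfrak q\cap\mathfrak q\cap\operatorname{Ad}(ky)\mathfrak n .$$
Applying $\operatorname{Ad}(g)$ to an element of this space gives a nilpotent $X\in\mathfrak q\cap\operatorname{Ad}(g)\mathfrak q$. Such an $X$ is fixed by $\operatorname{Ad}\tau(g)$. So the connected unipotent group $\{\exp sX\}$ centralizes $\tau(g)$ and is inverted by $\theta$. By regularity it lies in a torus, whence $X=0$. Thus $\Psi$ is a submersion.

The set $\pi(\Omega)v$ is finite, so some compact open subgroup $P_0\subset P$ fixes every vector $\pi(ay')v$ with $a\in A^+$ and $y'\in\Omega$. Give $P_0$ mass one, and push the product of Haar measures on $\omega\times\Omega\times K_H\times K_H\times P_0$ forward by $\Psi$. The result has a density $(g,y,x)\mapsto m_{g,y}(x)$ in $C_c^\infty(G^3)$. Since $\lambda$ is $H$-invariant,
$$E(g,yay')=\lambda\big(\pi(m_{g,y})\,\pi(ay')v\big)\qquad(g\in\omega,\ \ y,y'\in\Omega,\ \ a\in A^+).$$
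Only finitely many functions $m_{g,y}$ occur, and each $\lambda\circ\pi(m_{g,y})$ lies in $\tilde V$. So the right side is the value at $ay'$ of one of finitely many matrix coefficients. These have compact support modulo $Z$, which proves the claim. ∎

### Vanishing near the identity

Let $p$ be odd. Let $G^{\rm tu}$ be the open set of topologically unipotent elements, that is, those $t$ with $t^{p^n}\to1$. On it the square root $\sqrt t=\lim_n t^{(p^n+1)/2}$ is continuous, being given by the binomial series. It commutes with conjugation, inversion and $\theta$. Put
$$\mathcal U=\{x\in G:\ \tau(x)\in G^{\rm tu},\ \ x\in\sqrt{\tau(x)}\,H\}.$$
Whenever $\tau(x)\in G^{\rm tu}$ we have $\tau(\sqrt{\tau(x)})=\tau(x)$, and so $x\in\sqrt{\tau(x)}\,G^\theta$. Since $H$ is open in $G^\theta$, the set $\mathcal U$ is an open neighbourhood of $1$. It is $H$-biinvariant, because $\tau(hxh')=h\tau(x)h^{-1}$.

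If $H=G^\theta$, then $\mathcal U=\tau^{-1}(G^{\rm tu})$, the largest neighbourhood allowed in [Mu, §9]. For smaller $H$, the argument of [Mu, Lemma 9.1] determines cosets only modulo $G^\theta$. The second condition in the definition of $\mathcal U$ takes care of this.

**Proposition 4** (cf. [Mu, Proposition 9.2]). *Let $\alpha=(i,m)$ and $\beta=(\ell,n)$ with $i\ne\ell$. If $\theta(J)=J$ and $\tau(g_i),\tau(g_\ell)\in J$, then $D_{\varphi_{\alpha\beta}}$ vanishes on $\mathcal U$.*

*Proof.* The function $\varphi_{\alpha\beta}$ is supported in $g_i^{-1}Jg_\ell$. Since $\mathcal U$ is $H$-biinvariant, it suffices to show that it misses this set. Suppose $x=g_i^{-1}jg_\ell\in\mathcal U$ with $j\in J$. Then
$$g_i\,\tau(x)\,g_i^{-1}=j\,\tau(g_\ell)\,\theta(j)^{-1}\tau(g_i)^{-1}\in J .$$
The closed group $g_i^{-1}Jg_i$ therefore contains $\sqrt{\tau(x)}$. So $x\in g_i^{-1}Jg_iH$, that is, $g_\ell\in Jg_iH$. This contradicts $i\ne\ell$. ∎

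As in [Mu], one can apply this to Yu's representations, for which the hypotheses are verified in [HM, Theorem 5.26] under the assumptions made there.
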